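# Do open colorings well-order the reals?

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show, relative to ZFC, that both open coloring axioms and Baumgartner's axiom can hold while no well-ordering of the reals is definable from an $\omega_1$-sequence of ordinals. Relative to a supercompact cardinal, the P-ideal dichotomy can be added.

## Introduction

We ask whether the Ramsey-type consequences of the proper forcing axiom yield a definable well-ordering of the reals. The principles in question are the following.

- $OCA_T$ [To1]: Every open graph on a separable metric space $X$ has an uncountable clique, unless $X$ is a countable union of independent sets.
- $OCA_{ARS}$ [ARS]: If finitely many open graphs cover the pairs from a separable metric space $X$ of size $\aleph_1$, then $X$ is a countable union of cliques of these graphs.
- $BA$ [Ba]: Any two $\aleph_1$-dense sets of reals are order isomorphic.
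- $PID$ [To2]: Let $I$ be a P-ideal of countable subsets of a set $S$, containing the finite sets. Either some uncountable set has all its countable subsets in $I$, or $S$ is a countable union of sets with no infinite subset in $I$.

Forcing axioms bound the continuum by coding reals into ordinals below $\omega_2$, and this coding is definable:

**Theorem [Mo2]:** The bounded proper forcing axiom implies that $2^{\aleph_0}=\aleph_2$ and that some well-ordering of the reals is definable over $H(\omega_2)$ with parameters.

Caicedo and Veličković [CV] lowered the complexity of the well-ordering to $\Delta_1$. The open coloring axioms have a coding of their own:

**Theorem [Mo1]:** $OCA_T+OCA_{ARS}$ implies that $2^{\aleph_0}=\aleph_2$.

That proof starts from an unbounded chain of length $\omega_2$ in $\omega^\omega$. It leaves open whether a parameter of size $\aleph_1$ suffices, and so whether these axioms imply choice in $L(\mathcal P(\omega_1))$. The closest earlier result we know is due to Feng [Fn]: $OCA_T$ holds in Solovay's choiceless model. That model has no set of $\aleph_1$ reals, so $OCA_{ARS}$ and $BA$ are vacuous there, and the surrounding model of ZFC satisfies CH.

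We answer the question negatively. Call a set *$\omega_1$-definable* if it is definable from an $\omega_1$-sequence of ordinals. Every member of $L(\mathcal P(\omega_1))$ is $\omega_1$-definable.

**Theorem A:** If ZFC is consistent, then there is a model of $ZFC+OCA_T+OCA_{ARS}+BA+MA_{\aleph_1}(\sigma\text{-linked})$ in which none of the following is $\omega_1$-definable:

- a well-ordering of the reals, or even an $\omega_2$-sequence of distinct reals;
- a nonprincipal ultrafilter on $\omega$;
- a transversal for equality modulo finite on $2^\omega$.

**Corollary:** The theory $ZF+DC_{\omega_1}+OCA_T+OCA_{ARS}+BA+$ "$\mathbb R$ is not well-orderable and $\omega_2$ does not inject into $\mathbb R$" is equiconsistent with ZFC.

**Theorem B:** Relative to a supercompact cardinal, the model in Theorem A can also satisfy $PID+MA_{\aleph_1}(\text{Knaster})$ and have no $\omega_1$-definable $\omega_2$-sequence of distinct subsets of $\omega_1$.

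We force the axioms by an iteration with homogeneous tails. The usual posets depend on arbitrary choices: a chain of models, a thin subset, an assignment of colors. Choices made for different instances may conflict. We make these choices inside the conditions and coordinate them, so that a whole orbit of instances can be treated in one step.

The ingredients for a single instance are known. Chains of models, preassigned colors, the duplication argument and the forest condition come from [ARS] and [To1]. The forcing for one P-ideal comes from [AT] and [To2]. Preassignments for many colorings were coordinated, for a different purpose, in [GN]. Homogeneous iterations were studied in [DF], and the flipping of a Cohen real is due to Feferman [Fe].

## The proof

**Convention 1:**

1. $q\le p$ means that $q$ is stronger. A trivial largest condition is adjoined to each forcing notion.
2. A *graph* is an open, symmetric, irreflexive subset of $\mathbb R^2$. In larger models it is reinterpreted by its code. The closure of an independent set is independent.
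3. It suffices to verify the coloring axioms for restrictions of graphs to sets $X\subseteq\mathbb R$. Indeed, a countable base injects a separable metric space into the Cantor set, and the induced topology is finer than the original one.
4. Let $\Sigma=\Sigma_0\times 2^\omega$, computed in the ground model $V$. Here $\Sigma_0$ is the group of permutations of $\omega_1$ that move countably many points. Items 2–11 will be applied in proper extensions of $V$, always with this $\Sigma$.

**Definition 2:** A *symmetric step* is a forcing notion $\mathbb Q$, together with an action of $\Sigma$ by automorphisms and a countable set $cp(q)\subseteq\omega_1$ of *copy numbers* for each $q\in\mathbb Q$, such that:

a. $cp((\sigma,e)q)=\sigma[cp(q)]$, and the trivial condition has no copy numbers.

b. Conditions with disjoint sets of copy numbers are compatible.

c. If $\theta$ is large and $M\prec H(\theta)$ is countable and contains the step, then every $q\in\mathbb Q\cap M$ has an $(M,\mathbb Q)$-generic extension $q'$ with $cp(q')\subseteq M$.

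**Observation 3:** The following ccc forcing notions are symmetric steps.

1. For a set $\mathcal S$ of Knaster posets, the finite support product $\mathbb S(\mathcal S)$ of $\omega_1$ copies of each member of $\mathcal S$. The element $(\sigma,e)$ permutes the copies by $\sigma$.
2. The Cohen forcing $\mathbb C=Fn(\omega_1\times\omega,2)$. The element $(\sigma,e)$ permutes the columns by $\sigma$ and adds $e$ to each column modulo $2$. $\square$

**Definition 4:**

1. There are three types of *tasks*.
   - Type T: a set $X\subseteq\mathbb R$ with a graph $G_0$, such that $X$ is not a countable union of independent sets.
   - Type A: a set $X\subseteq\mathbb R$ with graphs $G_0,\dots,G_{l-1}$ that cover all pairs of distinct points of $X$.
   - Type B: a pair $(A,B)$ of $\aleph_1$-dense subsets of $\mathbb R$.

   A *solution* is, respectively, an uncountable clique in $X$, a cover of $X$ by countably many cliques, or an order isomorphism from $A$ onto $B$.

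2. An *item* for a task of type T or A is a pair $(x,\epsilon)$, where $x\in X$ and $G_\epsilon$ is one of its graphs. An item for a task of type B is a pair $(a,b)\in A\times B$.

3. Fix a set $\mathcal T$ of tasks. An *index* is a pair $i=(t,j)\in\mathcal T\times\omega_1$. We write $X_i,G_{i,\epsilon},A_i,B_i$ for the components of $t$. For a countable set $F$ of indices, $\mathfrak A_F$ is $(H(\omega_1),\in)$ expanded by predicates for the components of the tasks in $F$.

4. A *chain* is a family of countable elementary submodels of $(H(\omega_1),\in)$ that is well-ordered by inclusion and continuous. Its *gaps* are the differences $N^+\setminus N$ of consecutive members. A set is *$N$-definable* if it is definable in $(H(\omega_1),\in)$ with parameters from $N$.

5. A family $(Y_i:i\in F)$ of sets of items is *good over* a chain $C$ if the following hold.

   (G1) Let $\bar x=(x_k:k<r)$ be distinct reals in a gap $N^+\setminus N$, and let $Z\subseteq\mathbb R^r$ be $N$-definable with $\bar x\in Z$. Suppose we are given finitely many triples $(k,i,\epsilon)$, with $i$ of type T or A and $(x_k,\epsilon)\in Y_i$. Then there is $\bar u\in Z\cap N$ with $(u_k,x_k)\in G_{i,\epsilon}$ for each of these triples.

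   (G2) For $i$ of type B and $(a,b)\in Y_i$, both $a$ and $b$ lie in gaps of $C$. If each such triple $(i,a,b)$ is regarded as an edge between these two gaps, the resulting multigraph is a forest. In particular it has no loops and no multiple edges.

**Definition 5:** A nontrivial condition $p\in\mathbb K(\mathcal T)$ consists of:

a. A nonempty countable set $F_p$ of indices and a countable $N_p\prec\mathfrak A_{F_p}$.

b. For each $i\in F_p$, a chain $C^p_i$ with largest member $N_p$, and a set $Y^p_i\subseteq N_p$ of items for $i$.

We also require:

c. If $i$ has type A, then every $x\in X_i\cap N_p$ occurs in an item of $Y^p_i$.

d. If $i$ has type B, then $\{b:(a,b)\in Y_i^p\}$ is dense in $\mathbb R$ for every $a\in A_i\cap N_p$, and symmetrically for every $b\in B_i\cap N_p$.

We let $q\le p$ if $F_p\subseteq F_q$ and there is a chain $C$ with least member $N_p$ and largest member $N_q$ such that:

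e. $C^q_i=C^p_i\cup C$ and $Y^q_i\cap N_p=Y^p_i$ for all $i\in F_p$.

f. The family $(Y^q_i\setminus N_p:i\in F_p)$ is good over $C$.

Goodness is preserved by dropping indices and by placing one chain on top of another, so the order is transitive. Note that the indices of $p$ are coordinated only above $N_p$. This is what allows conditions with different pasts to be amalgamated.

**Claim 6:**

1. $\mathbb K=\mathbb K(\mathcal T)$ is $\sigma$-closed, and a decreasing sequence $(p_n)$ has a lower bound $q$ with $F_q=\bigcup_nF_{p_n}$.
2. Let $p,p'\in\mathbb K$, possibly trivial, with $F_p\cap F_{p'}=\emptyset$. Let $F\supseteq F_p\cup F_{p'}$ be a nonempty countable set of indices, and let $z\in H(\omega_1)$. Then there is $q\le p,p'$ such that $F_q=F$, $z\in N_q$, and $Y^q_i\not\subseteq N_p$ for every $i\in F_p$ of type T.

**Proof:** 1. Take unions, and put $\bigcup_nN_{p_n}$ on top of each chain.

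2\. Choose countable $N_1\in N_2\in\cdots$, all elementary in $\mathfrak A_F$, with $z,N_p,N_{p'}\in N_1$. Let $N_q$ be their union. For $i\in F\setminus(F_p\cup F_{p'})$, let $C^q_i=\{N_q\}$ and let $Y^q_i$ consist of all items for $i$ in $N_q$.

We treat $F_p$ and $F_{p'}$ separately and in the same way. For $F_p$, put $N_0=N_p$ and $C=\{N_m:m<\omega\}\cup\{N_q\}$. Let $g_m=\mathbb R\cap N_{m+1}\setminus N_m$.

*Type T.* Assign distinct gaps to the indices of type T. Suppose that $g_m$ is assigned to $i^*$. By elementarity, choose $x^*\in X_{i^*}\cap N_{m+1}$ outside every closed $G_{i^*,0}$-independent set coded in $N_m$. Singletons are independent, so $x^*\in g_m$. Add $(x^*,0)$ to $Y^q_{i^*}$.

*Type A.* Fix $m$. Suppose we are given distinct $x_0,\dots,x_{r-1}\in g_m$, an $N_m$-definable set $Z$ containing $\bar x$, and a finite set $F'\subseteq F_p$ of indices of type A. If the gap was assigned to some $i^*$, we require $x_0=x^*$. Let
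$$Z'=\{\bar w\in Z: w_k\in X_i\text{ whenever }i\in F'\text{ and }x_k\in X_i\}.$$
Let $\Omega(\bar x,Z,F')$ be the set of functions $u:g_m\to\mathbb R\cap N_m$ such that $(u(x_k):k<r)\in Z'$ and, if the gap was assigned, $(u(x^*),x^*)\in G_{i^*,0}$.

This set is nonempty. For an unassigned gap, this follows from $N_m\prec\mathfrak A_{F_p}$. For an assigned gap, let $Z_0$ be the projection of $Z'$ to coordinate $0$. The points of $Z_0$ with no neighbor in $Z_0$ form an independent set whose closure is coded in $N_m$. Hence $x^*$ has a neighbor in $Z_0$, and some rational interval $J$ of neighbors of $x^*$ meets $Z_0$. By elementarity there is $\bar w\in Z'\cap N_m$ with $w_0\in J$, as needed.

The intersection of finitely many sets $\Omega(\bar x,Z,F')$ contains another such set, so there is an ultrafilter $\mathcal U$ containing all of them. Let $i\in F_p$ have type A and let $x\in X_i\cap g_m$. For $\mathcal U$-almost all $u$ we have $u(x)\in X_i\setminus\{x\}$. Therefore there is $\epsilon$ such that $(u(x),x)\in G_{i,\epsilon}$ for $\mathcal U$-almost all $u$. Add $(x,\epsilon)$ to $Y_i^q$. This gives 5(c), and (G1) holds because $\mathcal U$ is a filter.

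*Type B.* Each $g_m$ meets each $A_i$ and each $B_i$ in a dense set. List in order type $\omega$ the instances of 5(d) for points outside $N_0$. An instance consists of an index, a point and a rational interval. Meet the instances one at a time. Each time, choose the partner in a gap that has not been used before and that differs from the gap of the given point. Every new edge ends in a new vertex, so (G2) holds. $\square$

**Definition 7:** Let $g\subseteq\mathbb K$ be generic, and let $Y_i$ be the union of the sets $Y^p_i$ for $p\in g$. In the extension by $g$, let $\mathbb D$ be the finite support product of the following posets, each ordered by reverse inclusion:

a. For each $i$ of type T or A and each $\epsilon$, $\omega$ copies of the poset of finite $G_{i,\epsilon}$-cliques $s$ with $s\times\{\epsilon\}\subseteq Y_i$.

b. For each $i$ of type B, one copy of the poset of finite strictly increasing functions contained in $Y_i$.

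Let $\mathbb Q(\mathcal T)$ consist of the pairs $(p,r)$ such that $p\in\mathbb K$ and $r$ is a finite condition of this form that uses only indices $i\in F_p$ and items from $Y_i^p$. This is a dense subset of $\mathbb K*\dot{\mathbb D}$.

**Claim 8:** $\mathbb K$ forces that $\mathbb D$ is ccc.

**Proof:** Work in the extension by $g$, which has the same $H(\omega_1)$. It suffices to consider finitely many factors. Choose $p\in g$ such that $F_p$ contains their indices. Above $N_p$, the generic chains of the indices in $F_p$ coincide with a single chain $C$. By Claim 6, $\bigcup C=H(\omega_1)$. The family $(Y_i\setminus N_p:i\in F_p)$ is good over $C$.

Let $(r_\xi:\xi<\omega_1)$ be conditions in the finite product. After thinning out, we may assume:

a. The sets of reals occurring in the $r_\xi$ form a $\Delta$-system. Their parts outside the root are enumerated as $\bar x_\xi=(x_{\xi,k}:k<r)$, with $r>0$. The map that fixes the root and sends $\bar x_\xi$ to $\bar x_\eta$ sends $r_\xi$ to $r_\eta$.

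b. There are pairwise disjoint rational intervals $J_k$, independent of $\xi$, with $x_{\xi,k}\in J_k$. If $k\ne k'$ and $x_{\xi,k},x_{\xi,k'}$ lie in one $G_{i,\epsilon}$-clique of $r_\xi$, then $J_k\times J_{k'}\subseteq G_{i,\epsilon}$.

c. For some $q\le p$ in $g$, the root is contained in $N_q$ and no $x_{\xi,k}$ belongs to $N_q$.

By (c) and (G2), no item of type B in $r_\xi$ has exactly one coordinate in the root. By (a) and (b), $r_\eta$ and $r_\zeta$ are therefore compatible provided that:

(i) $(x_{\eta,k},x_{\zeta,k})\in G_{i,\epsilon}$ whenever position $k$ occurs in a $G_{i,\epsilon}$-clique.

(ii) Whenever the positions $(k,k')$ form an item of type B, the differences $x_{\eta,k}-x_{\zeta,k}$ and $x_{\eta,k'}-x_{\zeta,k'}$ are nonzero and have the same sign.

Let $Z$ be the closure of $\{\bar x_\xi:\xi<\omega_1\}$. It is coded in some $N\in C$. Choose $\xi$ such that no coordinate of $\bar x_\xi$ lies in $N$. Split $\bar x_\xi$ into blocks $\bar x^1,\dots,\bar x^m$ according to the gaps of $C$, in increasing order.

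**Subclaim:** There are rational open boxes $U^0_h,U^1_h$, for $1\le h\le m$, such that:

- At each position $k$ of block $h$, the intervals of $U^0_h$ and $U^1_h$ are disjoint, and their product is contained in every graph that (i) requires for $k$.
- $Z$ meets $\prod_hU_h^{s(h)}$ for every $s:\{1,\dots,m\}\to2$.

**Proof of the subclaim:** By downward induction we define $N$-definable sets $Z_h$ containing $(\bar x^1,\dots,\bar x^h)$. Let $Z_m=Z$. The section of $Z_h$ over $(\bar x^1,\dots,\bar x^{h-1})$ contains $\bar x^h$, and it is definable with parameters from the lower model of the gap of block $h$. Let $\bar u$ be a member of this section given by (G1). It differs from $\bar x^h$ at every position, since it lies in the lower model. As the graphs are open, we can choose boxes $U_h^0\ni\bar u$ and $U_h^1\ni\bar x^h$ with the first property. Let $Z_{h-1}$ be the set of tuples over which the section of $Z_h$ meets both boxes.

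At the end, $Z_0$ contains the empty tuple. Given $s$, we extend this tuple block by block to a member of $Z\cap\prod_hU_h^{s(h)}$. This proves the subclaim.

Since the boxes are open, for every $s$ there are $\eta\neq\zeta$ with $\bar x_\eta\in\prod_hU_h^{s(h)}$ and $\bar x_\zeta\in\prod_hU_h^{1-s(h)}$. Such a pair satisfies (i). For an item joining blocks $h$ and $h'$, requirement (ii) prescribes the value of $s(h)+s(h')$ modulo $2$. By (G2), these equations are indexed by the edges of a forest, so some $s$ solves them all. The corresponding $r_\eta$ and $r_\zeta$ are compatible. $\square$

**Claim 9:** $\mathbb Q(\mathcal T)$ is a symmetric step, and it adds a solution to every task in $\mathcal T$. If CH holds and $|\mathcal T|\le\aleph_1$, then it has size at most $\aleph_1$.

**Proof:** Let $cp(p,r)=\{j:(t,j)\in F_p\text{ for some }t\}$. Let $(\sigma,e)$ rename each index $(t,j)$ as $(t,\sigma(j))$. Clause 2(b) follows from Claim 6(2).

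For 2(c), let $(p,r)\in M$. Choose a decreasing sequence in $\mathbb K\cap M$ below $p$ that meets all dense subsets of $\mathbb K$ in $M$. Let $p^*$ be its lower bound from Claim 6(1). Then $F_{p^*}\subseteq M$, and $(p^*,r)$ is generic over $M$ by Claim 8.

Now fix an index $i$. Suppose it has type T. Then $Y_i$ is uncountable by Claim 6(2). As the poset of finite cliques is ccc, one of its conditions forces the generic clique to be uncountable. By density, that condition belongs to the generic filter in one of the $\omega$ copies.

If $i$ has type A, then by 5(c) and density each point of $X_i$ enters one of the generic cliques. If $i$ has type B, then by 5(d) and density the generic increasing function maps $A_i$ onto $B_i$. The bound on the size follows by counting. $\square$

The next step is needed only for Theorem B.

**Definition 10:** Let $\mathcal J$ be a set of P-ideals for which the second alternative of $PID$ fails. For $i=(I,j)\in\mathcal J\times\omega_1$, write $I_i=I$.

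1. Let $d$ be a nonempty finite set of such indices. A *promise on $d$* is a set $\Pi\subseteq\prod_{i\in d}I_i$ that is cofinal under coordinatewise almost inclusion. This order is $\sigma$-directed, so a countable union of non-cofinal sets is not cofinal.

2. A condition $p\in\mathbb H(\mathcal J)$ consists of a countable set $F_p$ of indices, sets $x^p_i\in I_i$ for $i\in F_p$, and a countable set $\mathcal X_p$ of promises on subsets of $F_p$.

3. We let $q\le p$ if $F_p\subseteq F_q$, $x_i^p\subseteq x_i^q$ for $i\in F_p$, and for every promise $\Pi\in\mathcal X_p$, say on $d$, the set
$$\Pi[p,q]=\{\bar J\in\Pi: x^q_i\setminus x^p_i\subseteq J_i\text{ for all }i\in d\}$$
belongs to $\mathcal X_q$.

The order is transitive because $\Pi[p,r]=\Pi[p,q][q,r]$.

**Claim 11:** $\mathbb H(\mathcal J)$ is a symmetric step. For each $I\in\mathcal J$ it adds an uncountable set all of whose countable subsets belong to $I$.

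**Proof:** Define the copy numbers and the action as in Claim 9. Two conditions with disjoint sets of indices have their union as a common extension.

For 2(c), fix $M$ and $p_0\in M$. For each index $i\in M$, choose $Z_i\in I_i$ that almost contains every member of $I_i\cap M$.

**Subclaim:** Let $p\in M$, let $D\in M$ be dense, and let $d\subseteq F_p$ be finite. For $i\in d$, let $Z_i'$ be a cofinite subset of $Z_i$. Then some $q\le p$ in $D\cap M$ satisfies $x^q_i\setminus x_i^p\subseteq Z_i'$ for all $i\in d$.

**Proof of the subclaim:** We may assume $d\ne\emptyset$. Let $\Pi\in M$ be the set of $\bar J\in\prod_{i\in d}I_i$ such that no $q\le p$ in $D$ satisfies $x^q_i\setminus x^p_i\subseteq J_i$ for all $i\in d$. If $\Pi$ were cofinal, we could add it to $\mathcal X_p$ and extend the result to some $q\in D$. Then $\Pi[p,q]$ would be nonempty, which is absurd.

So some $\bar J\in M$ is almost contained in no member of $\Pi$. The tuple $(J_i\cap Z_i':i\in d)$ is a finite modification of $\bar J$, so it lies in $M\setminus\Pi$. Elementarity now gives the required $q$.

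We use the subclaim to build a decreasing sequence $(p_n)$ in $M$ that meets all dense sets in $M$. At each stage finitely many *restrictions* are in force. A restriction confines all later additions at some index $i$ to a cofinite subset of $Z_i$. We arrange that every index that appears is eventually restricted.

We also attend to each pair $(k,\Pi)$ with $\Pi\in\mathcal X_{p_k}$ at some stage $n\ge k$. Say $\Pi$ is a promise on $d$. By $\sigma$-directedness, there are cofinite sets $Z_i'\subseteq Z_i$ such that
$$\{\bar J\in\Pi[p_k,p_n]:Z_i'\subseteq J_i\text{ for all }i\in d\}$$
is cofinal. From stage $n$ on, we restrict each $i\in d$ to $Z_i'$.

Let $F_q=\bigcup_nF_{p_n}$, let $x^q_i=\bigcup_nx_i^{p_n}$, and let $\mathcal X_q$ consist of all the sets $\Pi[p_k,q]$. The restrictions ensure that $x_i^q\in I_i$ and that these sets are cofinal. Thus $q$ is a lower bound of the sequence, and $F_q\subseteq M$. This proves 2(c). It also shows that no countable sequences of ground model elements are added.

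Fix an index $i$, and let $B$ be the union of the sets $x_i^p$ over the generic filter. If $i\in F_p$ and $v\notin x_i^p$, then adding the promise $\{J\in I_i:v\notin J\}$ to $p$ forces $v\notin B$. Hence if $p$ forces a ground model set to be contained in $B$, that set is contained in $x_i^p$. It follows that every countable subset of $B$ belongs to $I_i$.

To see that $B$ is uncountable, it now suffices to show that $x_i^p$ can always be enlarged. For each $\Pi\in\mathcal X_p$ that involves $i$, let $B_\Pi$ be the set of points $v$ such that $\{\bar J\in\Pi:v\in J_i\}$ is not cofinal. No infinite $y\subseteq B_\Pi$ belongs to $I_i$. Otherwise the cofinal set $\{\bar J\in\Pi:y\subseteq^*J_i\}$ would be covered by countably many non-cofinal sets.

The second alternative of $PID$ fails for $I_i$, so some $v$ lies outside $x_i^p$ and outside every $B_\Pi$. Adding $v$ to $x_i^p$ and shrinking the promises accordingly gives the required extension. $\square$

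**Definition 12:** Let $\Gamma_\beta$ be the group of functions $\gamma:\beta\to\Sigma$ that are constant on the pieces of some finite partition of $\beta$ into intervals.

A *symmetric iteration* is a countable support iteration $(\mathbb P_\beta,\dot{\mathbb Q}_\beta)$, constructed recursively together with an action of $\Gamma_\beta$ on $\mathbb P_\beta$, such that:

a. $\dot{\mathbb Q}_\beta$ is one of $\mathbb C$, $\mathbb S(\dot a_\beta)$, $\mathbb Q(\dot a_\beta)$ and $\mathbb H(\dot a_\beta)$, where $\Vdash\gamma(\dot a_\beta)=\dot a_\beta$ for all $\gamma\in\Gamma_\beta$.

b. The coordinate $\gamma(p)(\beta)$ names the result of applying $\gamma(\beta)\in\Sigma$ to the value of the name $(\gamma\restriction\beta)(p(\beta))$.

We identify names that are forced to be equal. Each step, with its order, copy numbers and $\Sigma$-action, is definable from its parameter. By (a), it is therefore preserved by $\gamma\restriction\beta$. By induction, (b) defines a group action by automorphisms that preserves supports and commutes with restrictions.

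**Main claim 13:** Let $\kappa\ge\aleph_2$ be regular. Let $\mathbb P=\mathbb P_\kappa$ be a $\kappa$-cc symmetric iteration that uses $\mathbb C$ at unboundedly many stages, and let $G\subseteq\mathbb P$ be generic. Then in $V[G]$:

1. Every $\omega_1$-definable sequence of sets of ordinals belongs to $V[G_\alpha]$ for some $\alpha<\kappa$.
2. There is no $\omega_1$-definable $U\subseteq2^\omega$ that is closed under finite changes and contains exactly one of $x$ and $1-x$ for every $x\in2^\omega$.

**Proof:** For $\delta<\omega_1$, call $p$ *$\delta$-bounded* if $\Vdash_{\mathbb P_\beta}cp(p(\beta))\subseteq\delta$ for every $\beta$. Call $p$ *bounded* if it is $\delta$-bounded for some $\delta$.

**Subclaim 1:** The bounded conditions are dense.

**Proof:** Let $M\prec H(\theta)$ be countable and contain the iteration and a given condition. Let $\delta=M\cap\omega_1$. We run the usual induction for the preservation of properness [Ab], carrying along one more requirement:

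> Let $\alpha<\beta\le\kappa$ be in $M$, and let $q_0$ be $\delta$-bounded and $(M,\mathbb P_\alpha)$-generic. Suppose that $q_0$ forces $\dot p\in\mathbb P_\beta\cap M$ and $\dot p\restriction\alpha\in G_\alpha$. Then there is a $\delta$-bounded $(M,\mathbb P_\beta)$-generic $q$ such that $q\restriction\alpha=q_0$ and $q\Vdash\dot p\in G_\beta$.

For $\beta=\nu+1$, first obtain $q\restriction\nu$ by induction. It forces $M[G_\nu]\cap\omega_1=\delta$. By 2(c), we can let $q(\nu)$ name an extension of $\dot p(\nu)$ that is generic over $M[G_\nu]$ and has all its copy numbers below $\delta$. If $q\restriction\nu\notin G_\nu$, we let it name the trivial condition.

At a limit $\beta$, the usual construction obtains $q$ as the union of an end-extending sequence of conditions supplied by the induction hypothesis. This union is $\delta$-bounded.

**Subclaim 2:** Let $\alpha<\kappa$ and $p,q\in\mathbb P/G_\alpha$. There is $\gamma\in\Gamma_\kappa$, equal to the identity below $\alpha$, such that $p$ and $\gamma(q)$ are compatible in $\mathbb P/G_\alpha$.

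**Proof:** By Subclaim 1, we may assume that $p$ and $q$ are $\delta$-bounded. Let $\sigma\in\Sigma_0$ exchange $[0,\delta)$ and $[\delta,\delta+\delta)$. Let $\gamma$ be the identity below $\alpha$ and $(\sigma,0)$ from $\alpha$ on.

For $\beta\ge\alpha$, it is forced that $p(\beta)$ and $\gamma(q)(\beta)$ have disjoint sets of copy numbers. By 2(b), there is a name $r(\beta)$ for a common extension, which we take to be trivial outside the supports of $p$ and $q$. Let $r\restriction\alpha\in G_\alpha$ extend $p\restriction\alpha$ and $q\restriction\alpha$. Then $r\le p,\gamma(q)$.

**Proof of (1):** By the chain condition, any $\omega_1$-sequence $s$ of ordinals lies in some $V[G_\alpha]$ with $\alpha<\kappa$. The automorphisms from Subclaim 2 fix all $\mathbb P_\alpha$-names. Hence the trivial condition of $\mathbb P/G_\alpha$ decides every statement about $s$ and ordinals. Every sequence of sets of ordinals definable from $s$ can therefore be computed in $V[G_\alpha]$.

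**Proof of (2):** Suppose that $U$ is such a set, defined from $s\in V[G_\alpha]$. By increasing $\alpha$, we may assume $\dot{\mathbb Q}_\alpha=\mathbb C$. Let $\dot c$ name column $0$ of this step. Choose a $\delta$-bounded $p\in\mathbb P/G_\alpha$ that forces the stated properties of $U$ and decides "$\dot c\in U$".

In $V[G_\alpha]$, the domain of $p(\alpha)$ is contained in $\omega_1\times n$ for some $n$. Let $e\in2^\omega$ be $0$ below $n$ and $1$ from $n$ on. Let $\gamma$ be the identity below $\alpha$, $(id,e)$ at $\alpha$, and $(\sigma,0)$ above $\alpha$, with $\sigma$ as in Subclaim 2.

In $V[G_\alpha]$ we have $\gamma(p)(\alpha)=p(\alpha)$. The argument of Subclaim 2, applied above $\alpha$, shows that $p$ and $\gamma(p)$ are compatible. But $\gamma(p)$ decides "$\dot c+e\in U$" in the same way that $p$ decides "$\dot c\in U$". Since $c+e$ is a finite modification of $1-c$, this is a contradiction. $\square$

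A nonprincipal ultrafilter is a set $U$ as in (2). A transversal for equality modulo finite also yields one: put $x$ in $U$ if the representative of $x$ lexicographically precedes that of $1-x$. So (2) excludes both objects.

**Proof of Theorem A:** Assume $V=L$. We use GCH and a diamond sequence on $\{\beta<\omega_2:cf(\beta)=\omega_1\}$. Note that $|\Gamma_\beta|\le\aleph_1$ for $\beta<\omega_2$.

We build a symmetric iteration of length $\omega_2$. At stage $\beta$ we either use $\mathbb C$ or choose a name $\dot t_\beta$. This name is forced to be a task, or is forced to be a $\sigma$-linked poset on an ordinal $\le\omega_1$. We let $\dot a_\beta$ be the canonical name for its orbit
$$\{\gamma(\dot t_\beta):\gamma\in\Gamma_\beta\},$$
and we force with $\mathbb Q(\dot a_\beta)$ or $\mathbb S(\dot a_\beta)$ respectively. Clause 12(a) holds.

We use the standard facts about countable support iterations of proper posets of size $\aleph_1$ over a model of GCH ([Sh, Chapter III], [Ab]):

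- Each $\mathbb P_\beta$ with $\beta<\omega_2$ has a dense subset of size $\aleph_1$ and forces CH. By Claim 9, the next step then has size at most $\aleph_1$ as well.
- $\mathbb P=\mathbb P_{\omega_2}$ is proper and $\aleph_2$-cc, and every subset of $\omega_1$ in $V[G]$ appears at a stage below $\omega_2$.
- If $cf(\beta)=\omega_1$, then every real of $V[G_\beta]$ appears before stage $\beta$.

At the stages of cofinality different from $\omega_1$, we use $\mathbb C$ unboundedly often, so $2^{\aleph_0}=\aleph_2$ in $V[G]$. At these stages we also carry out the usual bookkeeping of names for subsets of $\omega_1$. It treats, unboundedly often, each task of type A of size $\aleph_1$, each task of type B, and each $\sigma$-linked poset on an ordinal $\le\omega_1$. This gives $OCA_{ARS}$, $BA$ and $MA_{\aleph_1}(\sigma\text{-linked})$.

It remains to arrange $OCA_T$. Along the iteration, enumerate names $(\dot x_\xi:\xi<\omega_2)$ for all the reals and a dense set $(p_\xi:\xi<\omega_2)$ of conditions. We do this so that $\dot x_\xi$ is a $\mathbb P_\xi$-name and $p_\xi\in\mathbb P_\xi$. If $cf(\beta)=\omega_1$, read the diamond guess as a pair $(E_\beta,\eta_\beta)$ with $E_\beta\subseteq\beta\times\beta$ and $\eta_\beta<\beta$. In $V[G_\beta]$, consider
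$$X_\beta=\{x_\xi:(\xi,\zeta)\in E_\beta\text{ for some }\zeta\text{ with }p_\zeta\in G_\beta\}.$$
If $x_{\eta_\beta}$ codes a graph that forms a task of type T with $X_\beta$, let $t_\beta$ be this task. Otherwise let $t_\beta$ be any task.

Suppose that $(X,G_0)$ is a task of type T in $V[G]$. Fix a name $\dot X$, let $E=\{(\xi,\zeta):p_\zeta\Vdash\dot x_\xi\in\dot X\}$, and let $x_\eta$ code $G_0$. In $V[G]$, club many $\beta<\omega_2$ have the following two properties:

a. If $\xi<\beta$ and $x_\xi\in X$, then $(\xi,\zeta)\in E$ for some $\zeta<\beta$ with $p_\zeta\in G$.

b. For every $\alpha<\beta$ and every countable sequence of closed $G_0$-independent sets coded in $V[G_\alpha]$, some $x_\xi\in X$ with $\xi<\beta$ avoids all of these sets.

By the chain condition, this club contains a club from $V$. So there is such a $\beta$ of cofinality $\omega_1$ at which the guess is $(E\cap(\beta\times\beta),\eta)$. By (a), $X_\beta=\{x_\xi\in X:\xi<\beta\}$. By (b), $(X_\beta,G_0)$ is a task of type T in $V[G_\beta]$. By Claim 9, $X$ contains an uncountable clique. This proves $OCA_T$.

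Finally, each $V[G_\alpha]$ with $\alpha<\omega_2$ has only $\aleph_1$ reals. The assertions about definability now follow from Main claim 13. $\square$

**Proof of the Corollary:** In the model of Theorem A, let $V_1$ be the class of hereditarily $\omega_1$-definable sets. It is an inner model of ZF closed under $\omega_1$-sequences, so it satisfies $DC_{\omega_1}$ and has the same $\omega_1$ and $\omega_2$.

Each instance of the three axioms has a witness coded by an $\omega_1$-sequence of reals. In the second alternative of $OCA_T$, this is because the independent sets may be taken closed. Hence the axioms hold in $V_1$. By Theorem A, $V_1$ contains neither a well-ordering of $\mathbb R$ nor an injection of $\omega_2$ into $\mathbb R$. The converse direction of the equiconsistency is Gödel's theorem on $L$. $\square$

**Proof of Theorem B:** Let $\kappa$ be supercompact, and let $f:\kappa\to V_\kappa$ be a Laver function [La]. Thus, for every $x$ and $\mu$, there is an embedding $j:V\to M$ with critical point $\kappa$ such that $j(\kappa)>\mu$, $M^\mu\subseteq M$ and $j(f)(\kappa)=x$. At stage $\beta<\kappa$ we force with:

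- $\mathbb Q(\mathcal T)$, where $\mathcal T$ is the set of all tasks, if $f(\beta)=0$;
- $\mathbb S(\mathcal S)$, where $\mathcal S$ is the set of all Knaster posets on ordinals $\le\omega_1$, if $f(\beta)=1$;
- $\mathbb H(\mathcal J)$, where $\mathcal J$ is the set of all P-ideals on $\lambda$ that fail the second alternative of $PID$, if $f(\beta)$ is an infinite ordinal $\lambda$;
- $\mathbb C$ otherwise.

The parameters are definable from ordinals in $V[G_\beta]$, so the iteration is symmetric. It is proper and $\kappa$-cc, and each case occurs unboundedly often. The steps $\mathbb C$ add reals, and the generic chains of $\mathbb Q(\mathcal T)$ collapse the current continuum to $\aleph_1$. Hence $\kappa=\omega_2=2^{\aleph_0}$ in $V[G]$. Each $V[G_\alpha]$ with $\alpha<\kappa$ has fewer than $\kappa$ subsets of $\omega_1$, so Main claim 13 gives all the assertions about definability.

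Consider an instance of one of the axioms in $V[G]$. Choose $j:V\to M$ with enough closure that $M[G]$ contains the instance and evaluates it correctly, and with $j(f)(\kappa)$ selecting the corresponding step. In a generic extension, lift $j$ to $j:V[G]\to M[G*H]$.

For a task, stage $\kappa$ adds a solution by Claim 9. The embedding fixes the reals, the codes of graphs and the sets of $\aleph_1$ reals, and $X\subseteq j(X)$ for every $X\subseteq\mathbb R$. So for an instance of $OCA_T$, $OCA_{ARS}$ or $BA$, this is also a solution of its image under $j$. By elementarity, $V[G]$ contains a solution.

The same argument gives a filter meeting $\aleph_1$ dense subsets of a Knaster poset on an ordinal $\le\omega_1$. Passing to elementary subposets, we obtain $MA_{\aleph_1}(\text{Knaster})$.

Finally, let $I$ be a P-ideal on $\lambda$ that fails the second alternative. Let $B$ be the uncountable set added for $I$ at stage $\kappa$ by Claim 11. The rest of the iteration is proper, so every countable subset of $B$ in $M[G*H]$ is contained in some $y\in I$. Since $j[y]=j(y)\in j(I)$, the set $j[B]\in M[G*H]$ witnesses the first alternative for $j(I)$. By elementarity, the first alternative holds for $I$. $\square$

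## Open problems

1. Can full $MA_{\aleph_1}$ be added to Theorem A?

Our proof does not give this. Each step treats a whole orbit of posets at once, and the product of an orbit of ccc posets need not be ccc.

2. In the model of Theorem B, does $PID$ hold in the inner model of hereditarily $\omega_1$-definable sets?

The first alternative of $PID$ passes to this inner model. We do not know whether the decompositions in the second alternative can be found there.
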